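\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tcolorbox}
\tcbuselibrary{breakable}
\usepackage[colorlinks,citecolor=olive]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newenvironment{tbox}{\begin{tcolorbox}[breakable,arc=0pt,boxrule=1pt,colback=white]}{\end{tcolorbox}}
\newcommand{\algname}[1]{\underline{\textbf{\textsc{#1}}}\par\smallskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rsp}{\mathsf{RSP}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rnd}{\mathrm{rnd}}
\newcommand{\pad}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{A Deterministic Near-Linear Time Approximation Scheme\\
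for Restricted Dynamic Programs and Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard way to add a budget constraint to a dynamic program is to round the budget at every step. The errors accumulate, so each budget multiplies the running time by the depth of the program. Ashvinkumar~\cite{Ash26} recently avoided this loss for shortest paths, with a near-linear time $(1+\eps,1+\eps)$-approximation.

We avoid it for \emph{every} dynamic program built from choices, sums and maxima of non-negative integers, including programs with cycles. For any fixed number of budgets, our deterministic algorithm runs in near-linear time, exceeds each budget by a factor of at most $1+\eps$, and loses \emph{nothing} in the objective. It applies to two-player reachability games with several weights, hyperpaths, paths with time windows, and shallow-light Steiner trees with few terminals.

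We also show that, unlike for paths, every approximate solution of such a program may have quadratic size, even when equal subsolutions are shared. Hence no algorithm that builds solutions from stored partial solutions can match our running time.
\end{abstract}

\section{Introduction}

The restricted shortest paths problem ($\rsp$) asks for a path that is good under two unrelated weights. Shortest paths are the simplest dynamic program, and the same question arises for the others. A multicast tree should be cheap and also deliver quickly. A controller should limit both time and fuel, whatever its environment does. In these problems a solution \emph{branches}. We ask whether a budget can be added to any such program at only polylogarithmic expense.

Our model is a version of Knuth's grammar problem~\cite{Knu77} with one \emph{cost} and $k\ge1$ \emph{lengths}.

\begin{definition}\label{def:program}
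A \emph{program} consists of variables and rules, and its \emph{size} $m$ is their total number. A rule $r$ has a \emph{head} variable, at most two \emph{child} variables, a cost $c_r\in\IN$, a length vector $\ell_r\in\IN^k$, and a \emph{cap} $D_r\in(\IN\cup\{\infty\})^k$. A rule with two children also has its own operations $\circ_0,\ldots,\circ_k\in\{+,\max\}$.

A \emph{derivation} $T$ of a variable $v$ is a finite tree, formed by a rule $r$ with head $v$ and a derivation $T_j$ of each child of $r$. Its cost and lengths are
\[
 c(T)=c_r+\big(c(T_1)\circ_0 c(T_2)\big),\qquad
 \ell_i(T)=\ell_{r,i}+\big(\ell_i(T_1)\circ_i\ell_i(T_2)\big).
\]
Here $x_1\circ x_2$ means $x_1$ if $r$ has one child and $0$ if it has none. We call $T$ \emph{$\alpha$-valid} if every subderivation $T'$, with top rule $r'$, has $\ell(T')\le\alpha D_{r'}$. We write $\opt(v,B)$ for the least cost of a $1$-valid derivation $T$ of $v$ with $\ell(T)\le B$.
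\end{definition}

A variable may depend on itself. With no caps and at most one child per rule, derivations are walks and the problem is $\rsp$. A sum models a solution assembled from two parts. A maximum models parts that run in parallel, or a move by an opponent.

\subsection*{Prior Work}

Without lengths, Knuth's generalization of Dijkstra's algorithm solves the problem in $O(m\log m)$ time~\cite{Knu77}. With one length it contains knapsack. Its special cases include paths with time windows~\cite{DS88} and multi-weighted reachability games~\cite{BG23}.

The general approximation method is to trim the state space. It goes back to \cite{IK75}, and Woeginger~\cite{Woe00} formulated it for a broad class of dynamic programs. In our model it stores, for every variable, one partial solution in each cell of a geometric grid. A derivation can have depth $\Theta(m)$ and loses one grid step per level, so the grid ratio is $1+\Theta(\eps/m)$. This gives about $m(m/\eps)^k$ states.

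For $\rsp$, the classical schemes~\cite{War87,Has92,LR01} pay a similar factor for depth. Bernstein~\cite{Ber12} gave an almost-linear time bicriteria algorithm for undirected graphs. Ashvinkumar, Bernstein and Karczmarz~\cite{ABK25} obtained a polynomial speedup for directed graphs.

The closest work, and our starting point, is \cite{Ash26}. It replaces each resource by a Poisson clock and computes an optimal policy for the resulting random process. It then extracts a path by conditional expectations. For paths with one cost and $k$ lengths, it approximates all $k+1$ quantities in near-linear time, with a factor $\eps^{-(4k+5)}$. We keep this outline, but use a different random process.

\subsection*{Our Results}

Throughout, $k$ is fixed and $\Ot(\cdot)$ hides a factor $(\log(mW/\eps))^{O(k)}$. Let $s\le k$ be the largest number of sums among the length operations $\circ_1,\ldots,\circ_k$ of one rule.

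\begin{theorem}\label{thm:main}
Given a program of size $m$, an integer $W\ge2$ and $\eps\in(0,1]$, a deterministic algorithm builds a table in $\Ot(m/\eps^{2k+s})$ time. For every variable $v$ and every $B\in\{0,\ldots,W\}^k$, one lookup yields a value $\tilde c(v,B)$ with the following properties.
\begin{enumerate}
\item If $\opt(v,B)\le W$, then $\tilde c(v,B)\le\opt(v,B)$.
\item If $\tilde c(v,B)<\infty$, then $v$ has a $(1+\eps)$-valid derivation $T$ with
\[
 c(T)\le\tilde c(v,B)\qquad\text{and}\qquad \ell(T)\le(1+\eps)B.
\]
This derivation can be explored deterministically from its root, along any branches we choose, in $\Ot(\eps^{-2})$ time per visited node.
\end{enumerate}
\end{theorem}

Since the cost suffers no error, it can also serve as a hard constraint. For $k=1$, a search over $B$ finds a solution of cost at most $C\le W$ whose length is within $1+\eps$ of the best possible, provided that length is at most $W$.

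\begin{corollary}\label{cor:applications}
For each problem below, we can deterministically find a solution whose cost is at most the optimum and which exceeds each length bound or deadline by a factor of at most $1+\eps$. Here $W$ bounds the budgets and the optimum.
\begin{enumerate}
\item Two-player reachability games with $m$ edges and $k$ lengths, in $\Ot(m/\eps^{2k})$ time.
\item Additively weighted hyperpaths in a directed hypergraph of size $m$, with $k$ lengths, in $\Ot(m/\eps^{3k})$ time.
\item Paths with windows on $k$ resources in an $m$-edge digraph, in $\Ot(m/\eps^{2k})$ time.
\item Steiner arborescences with a bound on root-to-terminal distances, for $t$ terminals in a digraph with $n$ vertices and $m$ edges, in $\Ot((3^tn+2^tm)/\eps^2)$ time.
\end{enumerate}
Strategies and hyperpaths are returned implicitly, as in Theorem~\ref{thm:main}.
\end{corollary}

An implicit answer is unavoidable. Suppose that an algorithm stores partial solutions, and creates each one by applying a rule to earlier ones. Trimming works this way. Such an algorithm spends at least one step on each distinct subderivation of its output. For paths this is no obstacle, since a simple path has linear size. For games it rules out subquadratic time.

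\begin{theorem}\label{thm:barrier}
For every even $n$ there is an acyclic program of size $O(n)$, with $k=1$ and $s=0$, and a variable $v$ with $\opt(v,n)\le n$, for which the following holds. Every derivation of $v$ whose cost and length are both at most $9n/8$ has at least $n^2/8$ distinct subderivations.
\end{theorem}

Theorem~\ref{thm:main} applies only to problems that have a small program. It does not give a fully polynomial scheme for budgeted matchings or integer flows. It is weakly polynomial, and unlike \cite{Ash26} it needs integer weights. We do not claim that the powers of $1/\eps$ are optimal.

\subsection*{Organization and Presentation}

As in \cite{Ash26}, running times count operations on real numbers. The table itself needs only $O(\log(mW/\eps))$ bits per entry.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:ideas} explains the approach.
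\item Section~\ref{sec:algorithm} gives the algorithm, and Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:barrier} proves Theorem~\ref{thm:barrier}.
\item Appendix~\ref{sec:applications} proves Corollary~\ref{cor:applications}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Numbers and Vectors.}
The set $\IN$ contains $0$. Inequalities and minima of vectors are taken coordinatewise. The index $i$ ranges over the $k$ lengths and $j$ over the children of a rule. On non-negative numbers, both operations $\circ\in\{+,\max\}$ are monotone, commute with scaling, and satisfy
\begin{equation}\label{eq:ops}
 x_1\circ x_2\ge\max(x_1,x_2),\qquad
 (x_1+y_1)\circ(x_2+y_2)\le(x_1\circ x_2)+(y_1\circ y_2).
\end{equation}

\paragraph{Programs.}
The \emph{height} $h(T)$ is the largest number of nodes on a branch of $T$. By \eqref{eq:ops}, no subderivation of $T$ has larger cost or lengths than $T$. All queries have $B_i\le W$, so we may lower every cap entry that exceeds $W$ to $W$. We assume this has been done.

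\paragraph{Twins.}
For each variable $v$ we add a \emph{twin} $v^0$. For each rule of cost zero we add a copy on the twins, with the same lengths, caps and length operations, but with $\circ_0=\max$. We also add a rule with head $v$, child $v^0$, zero weights and caps $W$.

Every derivation of a twin has cost zero. Forgetting the twins therefore turns a derivation of $v$ into one of the original program, with the same cost, lengths and validity. From now on we use the enlarged program. It has size $O(m)$, and $n$ denotes its number of variables.

The twins control how errors in the cost add up. Put $N(T)=1$ if $T$ is a leaf, and $N(T)=N(T_1)\circ_0N(T_2)$ otherwise.

\begin{lemma}\label{lem:tame}
If $v$ is an original variable and $\opt(v,B)\le W$, then the optimum is attained by a derivation $T$ with $h(T)\le n$ and $N(T)\le nW$.
\end{lemma}
\begin{proof}
Take an optimal derivation in the original program. If a variable repeats on a branch, replace the upper subderivation by the lower one. No cost or length increases, so we may assume that the height is at most $n/2$. Now move every maximal subderivation of cost zero onto the twins. The height grows by at most one, and every subderivation of cost zero has $N=1$.

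We show by induction that a subderivation of cost $c\ge1$ and height $h$ has $N\le hc$. This is immediate for a leaf, for one child, and for $\circ_0=\max$. Suppose that $\circ_0=+$. If both children have positive cost, then $N\le(h-1)c$. If exactly one does, then $N\le(h-1)c+1$. If neither does, then $N=2\le h$.
\end{proof}

\section{Key Ideas and Motivation}\label{sec:ideas}

In this informal section there is one length and there are no caps.

\subsection*{Charging Rounding Errors to Progress}

A Poisson clock measures how much of one fixed budget a path has used. In a derivation, a sum divides the budget between two children, and a maximum gives all of it to both. There may be exponentially many branches, with budgets of very different sizes, and every branch must comply.

We keep the remaining budget on a geometric grid of ratio $e^\delta$ and round it \emph{randomly}, as in approximate counting~\cite{Mor78}. Suppose that a rule lowers the logarithm of the budget by $\sigma\ll\delta$. The rounded budget then moves down one grid point with probability about $\sigma/\delta$, and otherwise stays put. The variance of this step is about $\sigma\delta$.

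Along any branch, the values $\sigma$ add up to about $\log W$ at most. So the total variance is $O(\delta\log W)$, whatever the depth, and a grid of polylogarithmic size suffices. The algorithm never samples this rounding. It averages two table entries, separately for each child, before combining the children.

\subsection*{One Moment for Each Direction}

Let $\lambda$ be about $\eps^{-1}\log(mW)$. We round so that the \emph{$\lambda$th power} of the budget keeps its expectation.

For soundness, compare the rounded budget $b$ with the real allowance $A$. The ratio $(b/A)^\lambda$ starts out polynomially small, and rounding preserves its mean. So we can always select an outcome that keeps the ratio below $1$ without hurting the cost.

For completeness, compare $b$ with the length $x$ that an optimal solution still needs. Rounding increases the mean of $(x/b)^\lambda$, but only at a rate proportional to $\sigma$. We therefore use $(x^{1+\kappa}/b)^\lambda$, with $\kappa\approx\eps/\log W$. The extra factor $x^\kappa$ is a reserve of size $1+O(\eps)$, and it is released quickly enough to pay for the rounding.

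Both errors are polynomially small. Costs are integers, so the error in the cost disappears.

\section{The Algorithm}\label{sec:algorithm}

\paragraph{Parameters.}
Let $\Lambda=\log_2(4kmW/\eps)$. For a sufficiently large absolute constant $C_0$, set
\[
 \gamma=\frac{\eps}{8},\quad
 \kappa=\frac{\gamma}{\lceil\log_2W\rceil},\quad
 \lambda=\Big\lceil\frac{C_0\Lambda}{\gamma}\Big\rceil,\quad
 \delta=\frac{\kappa}{4\lambda},\quad
 \eta=e^{-\gamma\lambda},\quad
 M=W+1.
\]
Then $\kappa\le1/8$, $W^\kappa\le e^\gamma$ and $e^{4\gamma}\le1+\eps$.

The \emph{grid} is $\{0,1,e^\delta,e^{2\delta},\ldots,e^{J\delta}\}$, where $J$ is the least integer with $e^{J\delta}\ge e^{2\gamma}W$. Thus $J=O(\Lambda^3/\eps^2)$. Put $H^*=n(k(J+1)+1)$. Since $\eta\le e^{-C_0\Lambda}$ and $H^*\le C_02^{O(\Lambda)}$, we can fix $C_0$ so that
\begin{equation}\label{eq:eta}
 3kn^2MW\eta\le\frac14,\qquad k\eta(1+H^*)\le\frac1{8W}.
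\end{equation}
For an integer $0\le D\le W$, let $\pad D$ be the least grid point that is at least $e^{2\gamma}D$. Then
\begin{equation}\label{eq:pad}
 e^{2\gamma}D\le\pad D\le e^{3\gamma}D\le e^{-\gamma}(1+\eps)D.
\end{equation}
For vectors, $\pad{\cdot}$ acts coordinatewise.

\paragraph{Rounding.}
Let $0\le z\le e^{J\delta}$. If $z$ is a grid point, put $\rnd(z)=z$. Otherwise $\rnd(z)$ is one of the two adjacent grid points, with the unique probabilities for which
\begin{equation}\label{eq:mean}
 \E\big[\rnd(z)^\lambda\big]=z^\lambda.
\end{equation}
The coordinates of a vector are rounded independently. An \emph{outcome} of $\rnd(z)$ is a value that it takes with positive probability.

\paragraph{Options.}
Let $\Theta$ consist of $0$, $1$, and the numbers $\theta_p=2^{-(1+\kappa/4)^p}$ and $1-\theta_p$ for $0\le p\le p^*$. Here $p^*$ is the least integer with $(1+\kappa/4)^{p^*}\ge\log_2W$. Thus $|\Theta|=\Ot(1/\eps)$.

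Fix a grid vector $b$ and a rule $r$ with children $u_j$, and let $\bar b=\min(b,\pad{D_r})$. If $\ell_r\le\bar b$, an \emph{option} of $r$ at $b$ gives each child a budget vector $z_j$, one coordinate at a time.
\begin{itemize}
\item If $r$ has one child or $\circ_i=\max$, every child gets $z_{j,i}=\bar b_i-\ell_{r,i}$.
\item If $r$ has two children and $\circ_i=+$, the option chooses some $\theta\in\Theta$ for this coordinate. The children get $\theta(\bar b_i-\ell_{r,i})$ and $(1-\theta)(\bar b_i-\ell_{r,i})$.
\end{itemize}
A childless rule with $\ell_r\le\bar b$ has one option. If $\ell_r\not\le\bar b$, the rule has none.

The table has an entry $F(v,b)$ for every variable $v$ and grid vector $b$. The \emph{value} of an option $o$ is
\[
 \val(o)=c_r+(f_1\circ_0f_2),\qquad\text{where}\quad f_j=\E\big[F(u_j,\rnd(z_j))\big].
\]
Every outcome of $\rnd(z_j)$ is at most $\bar b\le b$. We say that $o$ \emph{waits for} $u_j$ if $b$ itself is an outcome.

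\begin{tbox}
\algname{Table Construction}
For each grid vector $b$, in increasing lexicographic order:
\begin{enumerate}
\item Put every variable in a priority queue with key $M$.
\item For every variable $v$ and every $b'$ obtained by lowering one coordinate of $b$ by one grid point: if $F(v,b')$ is below the key of $v$, make it the key and record \emph{discard to $b'$} at $(v,b)$.
\item Relax every option at $b$ that waits for no variable.
\item While the queue is non-empty:
\begin{enumerate}
\item Remove a variable $u$ of least key, and set $F(u,b)$ to that key.
\item Relax every option at $b$ that waits for $u$ and for no variable still in the queue.
\end{enumerate}
\end{enumerate}
To \emph{relax} an option $o$ whose head $v$ is in the queue, compute any $y\in[\val(o),\val(o)+\eta]$. If $y$ is below the key of $v$, make it the key and record $o$ at $(v,b)$. If $v$ is not in the queue, do nothing.

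\smallskip
\textbf{Query:} If $F(v,\pad B)<W+\frac12$, then $\tilde c(v,B)=\lfloor F(v,\pad B)+\frac12\rfloor$. Otherwise $\tilde c(v,B)=\infty$.
\end{tbox}

A new record overwrites the old one. The tolerance $\eta$ lets us store every key with $O(\Lambda)$ bits.

\section{Analysis}\label{sec:analysis}

Number the grid points $0,1,\ldots,J+1$. Let $H(v,b)$ be $n$ times the sum of the numbers of $b_1,\ldots,b_k$, plus the position of $v$ in the order of removal at $b$. Then $1\le H(v,b)\le H^*$. We use only the following facts about the table.

\begin{lemma}\label{lem:table}
All entries lie in $[0,M]$, and the following hold.
\begin{enumerate}
\item[(a)] Every option $o$ at $b$ with head $v$ satisfies $F(v,b)\le\val(o)+\eta$.
\item[(b)] If $F(v,b)<M$, the record at $(v,b)$ is either a discard to some $b'$ with $F(v,b')=F(v,b)$, or an option $o$ with $\val(o)\le F(v,b)$. Every entry used by the record has a smaller value of $H$.
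\end{enumerate}
\end{lemma}
\begin{proof}
The range of the entries and part (b) follow from the construction. An entry used by a record either lies at a grid vector below $b$, or lies at $b$ and was removed before $v$.

Step 2 ensures that $F(u,b)\le F(u,b')$ whenever $b'\le b$. Together with \eqref{eq:ops}, this gives $\val(o)\ge F(u,b)$ whenever $o$ waits for $u$. So the keys are removed in non-decreasing order.

If $o$ is relaxed while $v$ is in the queue, then (a) is clear. Otherwise $o$ waits for some $u$ that is removed no earlier than $v$, and $F(v,b)\le F(u,b)\le\val(o)$.
\end{proof}

\subsection*{Completeness}

We first show that the damage done by rounding is proportional to the progress made.

\begin{lemma}\label{lem:round}
If $b$ is a grid point and $1\le z\le b$, then
\[
 \E\big[\rnd(z)^{-\lambda}\big]\le\Big(b\,(z/b)^{1+\kappa/2}\Big)^{-\lambda}.
\]
\end{lemma}
\begin{proof}
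This is clear if $z$ is a grid point. Otherwise $Y=\rnd(z)^\lambda$ takes two values $0<y_0<y_1$ and has mean $y=z^\lambda$. We have $y_1=e^{\kappa/4}y_0$ and $y_1\le b^\lambda$. Both values of $Y$ satisfy $1/Y=(y_0+y_1-Y)/(y_0y_1)$. Hence
\[
 y\,\E[1/Y]
 =1+\frac{y-y_0}{y_0}\cdot\frac{y_1-y}{y_1}
 \le1+(e^{\kappa/4}-1)\ln\frac{y_1}{y}
 \le1+\frac{\kappa\lambda}{2}\ln\frac bz
 \le\Big(\frac bz\Big)^{\kappa\lambda/2}.
\]
Dividing by $y$ gives the claim.
\end{proof}

Next, some option shares the budget almost in proportion to the needs of the children.

\begin{lemma}\label{lem:split}
Let $T$ be a $1$-valid derivation with top rule $r$, and write $x=\ell(T)$ and $x_j=\ell(T_j)$. If $\bar b=\min(b,\pad{D_r})$ satisfies $\bar b\ge x$, then some option of $r$ at $b$ has
\[
 z_{j,i}\ge\bar b_i\,(x_{j,i}/x_i)^{1+\kappa/4}\qquad\text{whenever }x_{j,i}>0.
\]
\end{lemma}
\begin{proof}
Options exist because $\ell_r\le x\le\bar b$. Fix $i$ and put $S=x_i-\ell_{r,i}\le W$. If $S=0$, there is nothing to prove. Otherwise $\bar b_i\ge x_i$ gives
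\[
 \bar b_i-\ell_{r,i}\ge\bar b_i\,S/x_i\ge\bar b_i\,(S/x_i)^{1+\kappa/4}.
\]
Since $x_{j,i}\le S$, this settles the cases of one child and of $\circ_i=\max$.

For a sum, it suffices to give child $j$ a share of at least $(x_{j,i}/S)^{1+\kappa/4}$. Let $g\le1/2$ be the smaller of the two fractions $x_{j,i}/S$. If $g=0$, give that child the share $0$. Otherwise $1\le\log_2(1/g)\le\log_2W$. The least $p$ with $(1+\kappa/4)^p\ge\log_2(1/g)$ then satisfies $g^{1+\kappa/4}\le\theta_p\le g$. Give that child the share $\theta_p$. The other child gets $1-\theta_p\ge1-g$.
\end{proof}

For $x\in\IN^k$ and a grid vector $b$, define
\[
 \psi(x,b)=\sum_{i:\,x_i>0}\Big(\frac{x_i^{1+\kappa}}{b_i}\Big)^{\lambda},
\]
where a term with $b_i=0$ is infinite.

\begin{lemma}\label{lem:complete}
For every $1$-valid derivation $T$ of $v$ and every grid vector $b$,
\[
 F(v,b)\le c(T)+M\,N(T)\big(\psi(\ell(T),b)+2k\eta\,h(T)\big).
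\]
\end{lemma}
\begin{proof}
We use induction on $h=h(T)$, with the notation of Lemma~\ref{lem:split}. Since $x_i\le D_{r,i}\le W$, we have $x_i^{1+\kappa}\le e^\gamma D_{r,i}$. By \eqref{eq:pad}, a coordinate in which $\bar b$ differs from $b$ contributes at most $\eta$ to $\psi(x,\bar b)$. So
\begin{equation}\label{eq:cap}
 \psi(x,\bar b)\le\psi(x,b)+k\eta.
\end{equation}
If $\psi(x,\bar b)\ge1$, the claimed bound is at least $M$ and we are done.

Otherwise $\bar b_i\ge x_i^{1+\kappa}\ge x_i$ for all $i$. Take the option $o$ of Lemma~\ref{lem:split}. Whenever $x_{j,i}>0$, we have
\[
 z_{j,i}\ge\bar b_i(x_{j,i}/x_i)^{1+\kappa}\ge x_{j,i}^{1+\kappa}\ge1.
\]
So Lemma~\ref{lem:round} applies with the grid point $\bar b_i$. As $(1+\kappa/4)(1+\kappa/2)\le1+\kappa$, it gives
\[
 \E\Big[\Big(\frac{x_{j,i}^{1+\kappa}}{\rnd(z_{j,i})}\Big)^\lambda\Big]
 \le\Big(\frac{x_{j,i}^{1+\kappa}}{\bar b_i\,(x_{j,i}/x_i)^{1+\kappa}}\Big)^\lambda
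 =\Big(\frac{x_i^{1+\kappa}}{\bar b_i}\Big)^\lambda.
\]
Summing over $i$, we get $\E[\psi(x_j,\rnd(z_j))]\le\psi(x,\bar b)$. Now apply the induction hypothesis to $T_j$ at each outcome of $\rnd(z_j)$ and average:
\[
 f_j\le c(T_j)+M\,N(T_j)\big(\psi(x,\bar b)+2k\eta(h-1)\big).
\]
By Lemma~\ref{lem:table}(a) and \eqref{eq:ops},
\[
 F(v,b)\le c(T)+M\,N(T)\big(\psi(x,\bar b)+2k\eta(h-1)\big)+\eta.
\]
This also holds for a leaf, where $\val(o)=c(T)$. Inequality \eqref{eq:cap} finishes the proof.
\end{proof}

\subsection*{Soundness}

We construct a derivation from the records. Along with a table entry $(v,b)$, we carry an \emph{allowance} $A\in\mathbb{R}_{\ge0}^k$, which bounds the true lengths. Define
\[
 \rho(b,A)=\sum_{i:\,b_i>0}\Big(\frac{b_i}{A_i}\Big)^\lambda,\qquad
 R(v,b,A)=\rho(b,A)+k\eta\,H(v,b),
\]
where a term with $A_i=0$ is infinite. The potential is
\[
 \Phi(v,b,A)=
 \begin{cases}
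 F(v,b)\big/\big(1-R(v,b,A)\big)&\text{if }R(v,b,A)<1,\\
 \infty&\text{otherwise.}
 \end{cases}
\]
The risk $R$ enters as a factor, and a common factor passes through both sums and maxima. For this reason the number of branches does not matter.

\begin{tbox}
\algname{Retrieve$(v,b,A)$}
\textbf{Input:} A triple with $\Phi(v,b,A)<M$.
\begin{enumerate}
\item If the record at $(v,b)$ is a discard to $b'$, return \textsc{Retrieve}$(v,b',A)$.
\item Otherwise the record is an option, with rule $r$, vector $\bar b$ and budgets $z_j$. Set $\bar A=\min(A,(1+\eps)D_r)$.
\item For each child $u_j$:
\begin{enumerate}
\item Set $A_{j,i}=z_{j,i}\bar A_i/\bar b_i$ if $\bar b_i>0$, and $A_{j,i}=0$ otherwise.
\item Let $b_j$ be an outcome of $\rnd(z_j)$ that minimizes $\Phi(u_j,b_j,A_j)$.
\item Let $T_j=$ \textsc{Retrieve}$(u_j,b_j,A_j)$.
\end{enumerate}
\item Return the derivation formed by $r$ and the $T_j$.
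\end{enumerate}
\end{tbox}

\begin{lemma}\label{lem:sound}
If $\Phi(v,b,A)<M$, then \textsc{Retrieve}$(v,b,A)$ returns a $(1+\eps)$-valid derivation $T$ of $v$ with $\ell(T)\le A$ and $c(T)\le\Phi(v,b,A)$.
\end{lemma}
\begin{proof}
We use induction on $H=H(v,b)$, and write $R=R(v,b,A)<1$. Since $F(v,b)<M$, there is a record. A discard keeps $F$, lowers $H$ and does not increase $\rho$, so the induction hypothesis handles that case. Suppose that the record is an option.

\smallskip\noindent\underline{The cap}:
Consider a coordinate with $\bar b_i>0$. If $\bar A_i=A_i$, then $\bar b_i/\bar A_i\le b_i/A_i$. Otherwise \eqref{eq:pad} gives $\bar b_i/\bar A_i\le e^{-\gamma}$. Hence
\[
 \rho(\bar b,\bar A)\le\rho(b,A)+k\eta=R-k\eta(H-1)<1.
\]
In particular, $\bar b\le\bar A$.

\smallskip\noindent\underline{The children}:
Fix $j$ and let $b'=\rnd(z_j)$. By \eqref{eq:mean} and the choice of $A_j$, we have $\E[\rho(b',A_j)]\le\rho(\bar b,\bar A)$. By Lemma~\ref{lem:table}(b), $H(u_j,b')\le H-1$ for every outcome. So $R'=R(u_j,b',A_j)$ satisfies $\E[R']\le R$. With $q_j=f_j/(1-R)$, it follows that
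\[
 \E\big[F(u_j,b')-q_j(1-R')\big]\le0.
\]
Outcomes with $R'\ge1$ contribute a non-negative amount, and at least one outcome has $R'<1$. Therefore some outcome has both $R'<1$ and $F(u_j,b')\le q_j(1-R')$. This shows that $\Phi(u_j,b_j,A_j)\le q_j$.

Moreover $f_j\le F(v,b)$ by \eqref{eq:ops} and Lemma~\ref{lem:table}(b), so $q_j<M$. By induction, $T_j$ is $(1+\eps)$-valid, $\ell(T_j)\le A_j$ and $c(T_j)\le q_j$.

\smallskip\noindent\underline{Cost and lengths}:
The cost satisfies
\[
 c(T)\le c_r+(q_1\circ_0q_2)\le\frac{c_r+(f_1\circ_0f_2)}{1-R}\le\Phi(v,b,A).
\]
If $\bar b_i=0$, then $\ell_{r,i}=0$ and every $A_{j,i}=0$, so $\ell_i(T)=0$. Otherwise let $\mu=\bar A_i/\bar b_i\ge1$. Every option has $z_{1,i}\circ_iz_{2,i}\le\bar b_i-\ell_{r,i}$, so
\[
 \ell_i(T)\le\ell_{r,i}+\mu(\bar b_i-\ell_{r,i})\le\mu\bar b_i=\bar A_i.
\]
Thus $\ell(T)\le A$ and $\ell(T)\le(1+\eps)D_r$.
\end{proof}

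\subsection*{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a query $(v,B)$, and write $b=\pad B$ and $F=F(v,b)$.

\smallskip\noindent\underline{Correctness}:
Suppose that $\opt(v,B)\le W$, and take $T$ from Lemma~\ref{lem:tame}. By \eqref{eq:pad}, $\psi(\ell(T),b)\le k\eta$. Lemma~\ref{lem:complete} and \eqref{eq:eta} give
\[
 F\le\opt(v,B)+M\cdot nW\cdot3kn\eta\le\opt(v,B)+\tfrac14.
\]
Hence $\tilde c(v,B)\le\opt(v,B)$.

Conversely, suppose that $F<W+\frac12$, and let $A=(1+\eps)B$. By \eqref{eq:pad} and \eqref{eq:eta}, $R(v,b,A)\le k\eta(1+H^*)\le1/(8W)$. So
\[
 \Phi(v,b,A)\le F+\frac{F}{8W-1}<F+\tfrac14<M.
\]
Lemma~\ref{lem:sound} gives a $(1+\eps)$-valid derivation with lengths at most $(1+\eps)B$. Its cost is an integer below $F+\frac14$, so it is at most $\tilde c(v,B)$.

\smallskip\noindent\underline{Time Complexity}:
There are $(J+2)^k=\Ot(\eps^{-2k})$ grid vectors. At each one, a rule has at most $|\Theta|^s=\Ot(\eps^{-s})$ options. Each option is relaxed once and reads at most $2^{k+1}$ entries. Including the queue operations, the total is $\Ot(m/\eps^{2k+s})$.

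In \textsc{Retrieve}, the calls for different children do not interact, so we need to make only those we wish to explore. A node takes at most $k(J+1)$ discards and $2^{k+1}$ evaluations of $\Phi$. This is $\Ot(\eps^{-2})$ time.
\end{proof}

\section{Explicit Solutions Need Quadratic Size}\label{sec:barrier}

The hard program is a game in which the player must approximately count the moves of an opponent. A derivation with few distinct subderivations is then a small deterministic counter. The counting argument below is not new: it adapts Wang's lower bound for deterministic approximate counting~\cite{Wan25}. In this section $n$ is the parameter of Theorem~\ref{thm:barrier}.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
\underline{The program}:
There are no caps. For $0\le t<n$, the variable $v_t$ has one rule, with zero weights, children $p_t$ and $q_t$, and both operations equal to $\max$. Each of $p_t$ and $q_t$ has one rule with the single child $v_{t+1}$. The pair (cost, length) is $(1,0)$ for $p_t$ and $(0,1)$ for $q_t$. For each $g\in\{0,\ldots,n\}$, the variable $v_n$ has a childless rule with weights $(n-g,g)$.

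The \emph{count} of a node in a derivation of $v_0$ is the number of $p$-variables above it. A branch that ends at count $x$ with rule $g$ has cost $n+x-g$ and length $n-x+g$. The cost and length of a derivation are the maxima over its branches. Choosing $g=x$ at every leaf shows that $\opt(v_0,n)\le n$.

\smallskip\noindent\underline{Intervals}:
Fix a derivation of $v_0$ with cost and length at most $9n/8$. Then $|x-g|\le n/8$ at every leaf. Let $w_t$ be the number of its distinct subderivations of $v_t$. For each such subderivation $S$, let $\mathrm{lo}(S)$ and $\mathrm{hi}(S)$ be the least and greatest counts at which $S$ occurs. Following the same branch of $S$ from these two occurrences shows that $\mathrm{hi}(S)-\mathrm{lo}(S)\le n/4$.

For $n/2\le t\le n$ and $0\le x\le n/2$, define
\[
 U_t(x)=\max\{\mathrm{hi}(S): S\text{ derives }v_t\text{ and }\mathrm{lo}(S)\le x\}.
\]
Some occurrence of $v_t$ has count $x$, so $x\le U_t(x)\le x+n/4$.

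\smallskip\noindent\underline{Counting}:
Passing from $S$ to its subderivations of $v_{t+1}$, through $q_t$ and through $p_t$, gives for $x\ge1$
\[
 U_{t+1}(x)\ge\max\big(U_t(x),\,U_t(x-1)+1\big).
\]
The function $U_t$ is non-decreasing and takes at most $w_t$ values. So $U_t(x-1)=U_t(x)$ for at least $n/2-w_t$ values $x\in\{1,\ldots,n/2\}$. For each of them, $U_{t+1}(x)\ge U_t(x)+1$. Summing over $t$,
\[
 \sum_{t=n/2}^{n-1}\Big(\frac n2-w_t\Big)
 \le\sum_{x=1}^{n/2}\big(U_n(x)-U_{n/2}(x)\big)\le\frac n2\cdot\frac n4.
\]
Therefore $\sum_tw_t\ge n^2/8$.
\end{proof}

\begin{thebibliography}{EMV87}

\bibitem[ABK25]{ABK25}
V.~Ashvinkumar, A.~Bernstein, and A.~Karczmarz.
Faster approximation algorithms for restricted shortest paths in directed graphs.
In \emph{SODA}, 2025.

\bibitem[Ash26]{Ash26}
V.~Ashvinkumar.
A deterministic near-linear time approximation algorithm for restricted shortest paths in directed graphs.
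arXiv:2610.18337, 2026.

\bibitem[Ber12]{Ber12}
A.~Bernstein.
Near linear time $(1+\epsilon)$-approximation for restricted shortest paths in undirected graphs.
In \emph{SODA}, 2012.

\bibitem[BG23]{BG23}
T.~Brihaye and A.~Goeminne.
Multi-weighted reachability games.
In \emph{Reachability Problems}, 2023.

\bibitem[DS88]{DS88}
M.~Desrochers and F.~Soumis.
A generalized permanent labelling algorithm for the shortest path problem with time windows.
\emph{INFOR}, 26(3), 1988.

\bibitem[DW71]{DW71}
S.~E. Dreyfus and R.~A. Wagner.
The Steiner problem in graphs.
\emph{Networks}, 1(3), 1971.

\bibitem[EMV87]{EMV87}
R.~E. Erickson, C.~L. Monma, and A.~F. Veinott, Jr.
Send-and-split method for minimum-concave-cost network flows.
\emph{Mathematics of Operations Research}, 12(4), 1987.

\bibitem[Has92]{Has92}
R.~Hassin.
Approximation schemes for the restricted shortest path problem.
\emph{Mathematics of Operations Research}, 17(1), 1992.

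\bibitem[IK75]{IK75}
O.~H. Ibarra and C.~E. Kim.
Fast approximation algorithms for the knapsack and sum of subset problems.
\emph{Journal of the ACM}, 22(4), 1975.

\bibitem[Knu77]{Knu77}
D.~E. Knuth.
A generalization of Dijkstra's algorithm.
\emph{Information Processing Letters}, 6(1), 1977.

\bibitem[LR01]{LR01}
D.~H. Lorenz and D.~Raz.
A simple efficient approximation scheme for the restricted shortest path problem.
\emph{Operations Research Letters}, 28(5), 2001.

\bibitem[Mor78]{Mor78}
R.~Morris.
Counting large numbers of events in small registers.
\emph{Communications of the ACM}, 21(10), 1978.

\bibitem[Wan25]{Wan25}
Y.~Wang.
Tight streaming lower bounds for deterministic approximate counting.
In \emph{SODA}, 2025.

\bibitem[War87]{War87}
A.~Warburton.
Approximation of Pareto optima in multiple-objective, shortest-path problems.
\emph{Operations Research}, 35(1), 1987.

\bibitem[Woe00]{Woe00}
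G.~J. Woeginger.
When does a dynamic programming formulation guarantee the existence of a fully polynomial time approximation scheme (FPTAS)?
\emph{INFORMS Journal on Computing}, 12(1), 2000.

\end{thebibliography}

\appendix
\section{Programs for the Applications}\label{sec:applications}

We prove Corollary~\ref{cor:applications} by writing each problem as a program and applying Theorem~\ref{thm:main}. Unspecified weights are zero and unspecified caps are infinite. A rule with $d>2$ children stands for a chain of $d-1$ rules with two children.

\paragraph{Reachability Games.}
Each vertex of a digraph belongs to the player or to the opponent, and every non-target vertex has an out-edge. The owner of the current vertex chooses the next edge. The player must reach a target. The cost and each length of a strategy are their worst values over all plays.

Create a variable for each vertex and each edge. An edge $vu$ has one rule, with child $u$ and the weights of the edge. A target has a childless rule. Any other vertex of the player has one rule per out-edge, with that edge as its child. Any other vertex of the opponent has a single rule, whose children are all its out-edges and whose operations are all $\max$.

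By K\H{o}nig's lemma, a strategy that always reaches a target has a finite tree of plays. These trees are exactly the derivations, with the same cost and lengths. Here $s=0$. To play the strategy, run \textsc{Retrieve} along the branch that the opponent selects.

\paragraph{Hyperpaths.}
Under additive weights, deriving the head of a hyperedge incurs the weight of the hyperedge plus the weights of derivations of all its tails. So each hyperedge is a rule whose operations are all sums, and $s\le k$. The same program describes a weighted context-free grammar.

\paragraph{Resource Windows.}
Crossing an edge $e=uv$ changes the resource vector from $x$ to $\max(x+\ell_e,Q_e)$, and the result must be at most $D_e$. For time, $Q_e$ is a release time and $D_e$ is a deadline.

Give the source a childless rule. For each edge $e=uv$, add two variables $e'$ and $e''$. The rule for $e'$ has child $u$ and the weights of $e$. The rule for $e''$ is childless and has lengths $Q_e$. Add a rule with head $v$, children $e'$ and $e''$, all operations $\max$, and cap $D_e$. The $1$-valid derivations of $v$ are the feasible walks to $v$, and $s=0$. A returned walk has $\Ot(m/\eps^2)$ edges, since $H$ decreases along it, and the discards along it number at most $k(J+1)$ in total. Removing its cycles increases neither the cost nor any resource.

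\paragraph{Shallow-Light Steiner Arborescences.}
We use the recurrence of \cite{DW71,EMV87}. There is a variable $(v,S)$ for each vertex $v$ and non-empty set $S$ of terminals. For a terminal $x$, the variable $(x,\{x\})$ has a childless rule. For each edge $vu$, the variable $(v,S)$ has a rule with child $(u,S)$ and the weights of the edge. For each partition of $S$ into non-empty sets $S_1,S_2$, it has a rule with children $(v,S_1)$ and $(v,S_2)$. This rule adds the costs and takes the maximum of the lengths. The program has size $O(3^tn+2^tm)$, with $k=1$ and $s=0$.

An arborescence gives a derivation of no greater cost, whose length is the largest distance to a terminal. Conversely, the edges used by a derivation have at most its cost, and they reach every terminal within its length. A shortest path tree of these edges is the required arborescence. The derivation has $t$ branches, each with at most $H^*$ nodes and discards, and $t$ is at most logarithmic in the size of the program. So it can be written out within the stated time.

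\end{document}
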